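\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand\cH{{\mathcal H}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\bbbc{{\mathbb C}}
\newcommand\tr{\operatorname{tr}}
\newcommand\End{\operatorname{End}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Ex}{Example}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Compatibility and positivity for truncations of the quantum BBGKY hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the BBGKY hierarchy for the reduced density matrices of $N$
fermions or bosons can be truncated so that the lower equations remain valid and
the density matrices remain positive semidefinite. We show that, apart from
systems with few particles or orbitals, no continuous truncation of order
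$p\ge3$ has both properties, whatever the interacting Hamiltonian. At order two
we show that no continuous reconstruction of the three-particle matrix can both
conserve energy and preserve positivity for all Hamiltonians. A negative
eigenvalue of size at least $\kappa t^2$ appears at arbitrarily small times $t$
from suitable pure initial states. For Lipschitz truncations the restriction on
the size of the system is optimal, and the initial states can be taken to be
weakly correlated gapped ground states. We apply the results to the coupled
equations of cumulant type and to spin systems.
\end{abstract}

\section{Introduction}

Reduced density matrices are a basic tool in the dynamics of quantum many-body
systems. They determine all few-body observables, and the number of their entries
grows only polynomially with the size of the system. They satisfy the
Bogoliubov--Born--Green--Kirkwood--Yvon (BBGKY) hierarchy, in which the equation
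for the $p$-particle matrix involves the $(p+1)$-particle matrix \cite{Bon}.
A practical method is obtained by truncating the hierarchy at some order $p$, for
instance by means of a cumulant expansion \cite{WC}.

It has long been observed that such truncations produce negative probabilities
\cite{SRT,GKRT}. Akbari, Hashemi, Rubio, Nieminen and van Leeuwen \cite{Akb}
studied the phenomenon systematically. They singled out two requirements,
\emph{compatibility} of the equations of different orders and \emph{positive
semidefiniteness}, and raised the problem of finding approximations which meet
both. Compatible closures were subsequently constructed for fermions \cite{Lac}
and for bosons \cite{KS}, in the latter case with computations up to order
twelve. They still lose positivity, and current methods repair the solution
during the propagation by a procedure called purification
\cite{Lac,KS,PEB,WP}. To our knowledge the evidence so far concerns particular
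closures and is numerical. It has remained open whether a better closure would
remove the defect. In this paper we prove that it would not.

Let us consider the first two equations for a Hamiltonian
$H=\sum_i h_i+\sum_{i<j}V_{ij}$:
\begin{eqnarray}
i\dot\gamma&=&[h,\gamma]+\tr_2[V_{12},\Gamma],\label{first}\\
i\dot\Gamma&=&[h_1+h_2+V_{12},\Gamma]+\tr_3[V_{13}+V_{23},\Gamma^{(3)}].
\label{second}
\end{eqnarray}
The one-, two- and three-particle matrices are related by
\begin{equation}\label{traces}
\tr_2\Gamma=(N-1)\gamma,\qquad \tr_3\Gamma^{(3)}=(N-2)\Gamma .
\end{equation}
A reconstruction $\Gamma^{(3)}=F(\Gamma)$ is called contraction consistent if it
satisfies the second relation in (\ref{traces}). In that case (\ref{first})
follows from (\ref{second}), that is, the two equations are compatible. The choice
$F=0$ preserves positivity of $\Gamma$ but is not compatible. The equation
\begin{equation}\label{toy}
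i\dot\Gamma=[h_1+h_2+(N-1)V_{12},\Gamma],
\end{equation}
introduced as a test in \cite[Section III.B]{Akb}, has both properties, at the
price of multiplying the interaction by $N-1$. It will follow from our results that
every Lipschitz equation with both properties is wrong already at some
uncorrelated state, and that (\ref{toy}) has no analogue at higher orders.

Two earlier results are related to our method. Pechukas \cite{Pec} used pure
states to show that a linear, positive and consistent assignment of an
environment to a two-level system must be a product. We also work at the boundary
of the state space, but our reconstructions need be neither linear nor positive;
only the solutions are required to be positive. Superpositions of
Greenberger--Horne--Zeilinger type with equal marginals, which we use in Section
\ref{sec31}, are known to make the maximum entropy inference discontinuous
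\cite{Chen}.

The paper is organised in the following way. In Section \ref{sec2} we define
truncations and reconstructions and prove two lemmas on reduced density matrices.
Section \ref{sec3} contains the main results. In Section \ref{sec31} we prove,
under a mild condition on the numbers of particles and orbitals:
\begin{quote}
{\it For every interacting Hamiltonian, every continuous compatible truncation of
order $p\ge3$ loses positivity. The same is true for $p=2$ if the truncation
comes from a contraction consistent reconstruction which is independent of the
choice of orbitals.}
\end{quote}
The idea is to prepare a state in which one orbital becomes empty at time $t$. The
lower equations force the truncated solution to empty this orbital as well.
Positivity then forces a whole block of the $p$-particle matrix to vanish, and the
approach of this block to zero is governed by data which the truncation does not
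see. In Section \ref{sec32} we assume a little more regularity and obtain the
optimal range of sizes:
\begin{quote}
{\it For an interacting Hamiltonian, a Lipschitz compatible truncation of order
$p\ge3$ which preserves positivity exists if and only if the hierarchy closes
exactly at order $p$. The same is true for $p=2$ among truncations which are exact
at uncorrelated states.}
\end{quote}
In Section \ref{sec4} we apply these results to energy conserving
reconstructions, to coupled equations without trace relations, and to spin
systems.

\section{Reduced states and truncations}\label{sec2}

In this section we fix the notation and prove two lemmas needed in the sequel.

Let $\cH=\Lambda^N\bbbc^r$ for fermions and $\cH=S^N\bbbc^r$, $r\ge2$, for bosons.
We put
\[
m=\min(N,r-N)\ \ \mbox{for fermions},\qquad m=N\ \ \mbox{for bosons}.
\]
Inner products are linear in the second argument. Let $c_1,\dots,c_r$ be the
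annihilation operators of an orthonormal basis of $\bbbc^r$, whose elements are
called orbitals. For a sequence $\alpha=(i_1,\dots,i_k)$ we write
$a_\alpha=c_{i_1}\cdots c_{i_k}$ and $|\alpha|=k$. The space of $k$-body operators
is
\[
\cA_k={\rm span}\,\{a_\beta^\dagger a_\alpha \,:\, |\alpha|=|\beta|\le k\}
\subseteq\End\cH .
\]
It does not depend on the orbitals, and $[\cA_2,\cA_k]\subseteq\cA_{k+1}$. For
$k\le N$ it is spanned by the terms with $|\alpha|=|\beta|=k$, because the number of
particles is fixed. A Hamiltonian is a Hermitian $H\in\cA_2$. It is
\emph{interacting} if $H\notin\cA_1$. We write
\[
DA=i[H,A],\qquad H_g=gHg^{-1}\quad\mbox{for } g\in U(r).
\]

By the Pieri rule (see \cite{FH}), under conjugation by $U(r)$ we have
\begin{equation}\label{pieri}
\End\cH=\cE_0\oplus\dots\oplus\cE_m,\qquad
\cA_k=\bigoplus_{j\le \min(k,m)}\cE_j ,
\end{equation}
where the $\cE_j$ are irreducible and pairwise non-isomorphic. A highest weight
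vector of $\cE_j$ is $c_1^\dagger\cdots c_j^\dagger c_{r-j+1}\cdots c_r$ for
fermions and $(c_1^\dagger)^jc_r^j$ for bosons. In particular $\cA_p=\End\cH$ for
$p\ge m$, and then the hierarchy closes exactly at order $p$. Unless stated
otherwise we assume that $2\le p<m$.

\begin{Def}
A reduced state of order $p$ is a linear functional $x$ on $\cA_p$ with
$x(A^\dagger)=\overline{x(A)}$ and $x(1)=1$. Its $p$-particle matrix is
\[
\Gamma(x)_{\alpha\beta}=x(a_\beta^\dagger a_\alpha),\qquad |\alpha|=|\beta|=p .
\]
Its negativity $\nu(x)$ is the least $\nu\ge0$ such that $\Gamma(x)+\nu I\ge0$. A
unit vector $\psi\in\cH$ defines the reduced state $[\psi](A)=\la\psi,A\psi\ra$.
Convex combinations of such states are called physical.
\end{Def}

By (\ref{pieri}), reduced states of order $p\le m$ correspond bijectively to Hermitian
matrices on $\Lambda^p\bbbc^r$, respectively $S^p\bbbc^r$, of trace $N!/(N-p)!$.
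Restriction to $\cA_{p-1}$ corresponds to the normalised partial trace. The
physical states are the ensemble $N$-representable ones \cite{Col}, and they have
$\nu=0$. We fix a norm $|\cdot|$ on the dual of $\cA_p$.

Along a solution of the Schr\"odinger equation we have
$\frac{d}{dt}\la\psi,A\psi\ra=\la\psi,(DA)\psi\ra$. These equations form the BBGKY
hierarchy. For $A\in\cA_{p-1}$ the right hand side is determined by the reduced
state of order $p$.

\begin{Def}\label{deftr}
Let $\Omega$ be any set of reduced states of order $p$ containing the physical
ones. A truncation for $H$ is an equation $\dot x=X(x)$, where $X$ is a continuous
map from $\Omega$ to the dual of $\cA_p$ which is tangent to the affine space of
reduced states. It is called compatible if
\begin{equation}\label{compat}
X(x)(A)=x(DA)\qquad\mbox{for all } A\in\cA_{p-1},\ x\in\Omega .
\end{equation}
Its error at a unit vector $\psi$ is the functional
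\[
e_\psi(A)=X([\psi])(A)-\la\psi,(DA)\psi\ra,\qquad A\in\cA_p .
\]
The truncation is exact at $\psi$ if $e_\psi=0$.
\end{Def}

A solution is a $C^1$ curve in $\Omega$ satisfying the equation. We do not assume
that solutions are unique, and the dependence of $X$ on $H$ is arbitrary.

\begin{Def}
A consistent reconstruction is a continuous map $x\mapsto\hat x$ from $\Omega$ to
reduced states of order $p+1$ such that $\hat x$ restricts to $x$ on $\cA_p$. For
every Hamiltonian it defines the compatible truncation $X_H(x)(A)=\hat x(DA)$. It
is called covariant if $\Omega$ is invariant and the map commutes with the action
of $U(r)$.
\end{Def}

For $p=2$ these are the contraction consistent reconstructions of the
Introduction. Every reconstruction built from $\Gamma$ by products,
(anti)symmetrisation and partial traces is covariant.

We call Slater determinants, and states of $N$ bosons in a single orbital,
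\emph{uncorrelated}. To treat both statistics at once we use labels
$o_1,\dots,o_N$ and $v_0,v_1,\dots,v_{p+1}$ for orbitals. For fermions they are
all distinct. For bosons we take $o_j=1$, $v_j=2$ for $j\ge1$, and $v_0=3$. The
label $v_0$ is used only in Theorem \ref{th1}, and the others are available because
$p<m$. For labels $w_1,\dots,w_k$ among the $v_j$, let $\Phi(w_1,\dots,w_k)$ be the
normalisation of
\[
c_{w_1}^\dagger\cdots c_{w_k}^\dagger c_{o_{k+1}}^\dagger\cdots c_{o_N}^\dagger
|{\rm vac}\ra .
\]
The case $k=0$ gives an uncorrelated vector $\Phi$. Let $R\in\cA_1$ count the
particles outside the orbitals $o_j$. We call its eigenvalues \emph{levels}. The
kernel of $R$ is $\bbbc\Phi$, and $\cA_k\Phi$ contains only levels at most $k$.
Throughout the paper
\begin{equation}\label{chi}
\chi=\Phi(v_1,\dots,v_{p+1}),\qquad\mbox{so that}\qquad
\la\chi,A\Phi\ra=\la\Phi,A\chi\ra=0\quad\mbox{for } A\in\cA_p .
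\end{equation}

The first lemma says that a nearly positive state with a nearly empty orbital has
small entries in all rows containing that orbital. We write $y_+=\max(y,0)$.

\begin{Lem}\label{lemcs}
Let $c=c_k$ and $Q=c^\dagger c$. Let $b$ be a linear combination of the $a_\alpha$
with $|\alpha|=p$, and let $a$ be a linear combination of those whose last factor
is $c$. On every bounded set of reduced states there is a constant $C$ such that
\begin{eqnarray}
&&-x(Q)\le C\nu(x),\label{est1}\\
&&-C\nu(x)\le x(a^\dagger a)\le C\,(x(Q)_++\nu(x)),\label{est2}\\
&&|x(b^\dagger a)|^2\le C\,(x(Q)_++\nu(x)).\label{est3}
\end{eqnarray}
\end{Lem}
\begin{proof}
Let $\Pi$ be the projector onto the sequences $\alpha$ with last index $k$. Summing
over the other $p-1$ indices gives
\begin{equation}\label{trace}
\tr(\Pi\Gamma)=L\,x(Q),\qquad L=\frac{(N-1)!}{(N-p)!}.
\end{equation}
The matrix $G=\Gamma+\nu I$ is positive semidefinite. Hence for every unit vector
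$u$ in the range of $\Pi$,
\[
0\le\la u,Gu\ra\le\tr(\Pi G)=L\,x(Q)+r^{p-1}\nu,\qquad
\|Gu\|^2\le\|G\|\,\la u,Gu\ra .
\]
Up to constant factors, $x(a^\dagger a)=\la u,\Gamma u\ra$ and
$x(b^\dagger a)=\la u,\Gamma u'\ra$, with $u$ as above and a fixed vector $u'$.
Since $\|G\|$ and $\nu$ are bounded, the three estimates follow.
\end{proof}

\begin{Lem}\label{lemgr}
Let $H$ be an interacting Hamiltonian.
\begin{enumerate}
\item[(a)] If $\Xi=\Phi(w_1,w_2)$, then $\la\Xi,H_g\Phi\ra\ne0$ for all $g$ in a dense
open subset of $U(r)$.
\item[(b)] Fix a consistent reconstruction of order $2$, a unit vector $\psi$ and a
Hermitian $Q\in\cA_1$. Let $\Delta(g)$ be the number $e_\psi(DQ)$ computed for the
Hamiltonian $H_g$ and the truncation $X_{H_g}$. Then $\Delta$ is a continuous real
function with $\int\Delta(g)\,dg=0$, where $dg$ is the Haar measure.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The function $\la\Xi,H_g\Phi\ra$ is real analytic on a connected group, so it is
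enough to show that it is not identically zero. The functional
$A\mapsto\la\Xi,A\Phi\ra$ vanishes on $\cA_1$ but not on $\cA_2$. Since $\cE_2$ is
irreducible, the operators $H_g$ together with $\cA_1$ span $\cA_2$. The claim
follows.

(b) Put $D_gA=i[H_g,A]$ and $x=[\psi]$. Then
$\Delta(g)=\hat x(D_g^2Q)-\la\psi,(D_g^2Q)\psi\ra$, which is real and continuous.
The linear map $T=\int D_g^2\,dg$ of $\End\cH$ commutes with conjugation by $U(r)$.
The decomposition (\ref{pieri}) is multiplicity free, so $T$ preserves each
$\cE_j$ and $TQ\in\cA_1$. Therefore
\[
\int\Delta(g)\,dg=\hat x(TQ)-\la\psi,(TQ)\psi\ra=0 ,
\]
because $\hat x$ restricts to $x$.
\end{proof}

\section{Compatible truncations and loss of positivity}\label{sec3}

In this section we first show that positivity forces a compatible truncation to be
partly exact at states with an empty orbital, and we deduce the main theorem.
We then consider H\"older continuous truncations.

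\subsection{Continuous truncations, with examples}\label{sec31}

\begin{Def}\label{deflose}
A truncation loses positivity if there are constants $\kappa,t_0>0$ and unit
vectors $\psi_t\in\cH$, $0<t<t_0$, with the following property. Every solution
$x:[0,t]\to\Omega$ with $|x(0)-[\psi_t]|\le t^3$ satisfies
\[
\nu(x(t))\ge\kappa t^2 .
\]
\end{Def}

If $\Omega$ is open, such solutions exist for small $t$ by Peano's theorem. They
include solutions starting from an open set of physical states. If instead $\Omega$
consists of positive semidefinite matrices, the definition says that no solution
with these initial values exists up to time $t$.

From now on $t\to0^+$, and $\tau\in[0,t]$ is the running time. All error terms are
uniform in $\tau$ and in the choice of the solution.

\begin{Lem}\label{lemtime}
Let $X$ be a compatible truncation, $c$ the annihilation operator of an orbital,
$Q=c^\dagger c$, and $\psi$ a unit vector with $c\psi=0$. Let $x$ be a solution on
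$[0,t]$ with
\[
x(0)=[e^{itH}\psi]+o(t),\qquad x(0)(Q)=[e^{itH}\psi](Q)+o(t^2).
\]
Then $x(\tau)=[\psi]+O(t)$ and
\begin{equation}\label{expand}
x(t)=[\psi]+t\,e_\psi+o(t),\qquad x(t)(Q)=\tfrac12t^2e_\psi(DQ)+o(t^2).
\end{equation}
If $p\ge3$, then $e_\psi(DQ)=0$.
\end{Lem}
\begin{proof}
The field $X$ is bounded near $[\psi]$. For small $t$ the solution therefore cannot
leave a fixed neighbourhood of $[\psi]$, and $x(\tau)=[\psi]+O(t)$. We compare it
with the exact trajectory which arrives at $[\psi]$ at time $t$, and put
\[
d(\tau)=x(\tau)-[e^{i(t-\tau)H}\psi].
\]
By continuity $\dot d=e_\psi+o(1)$, so $d(\tau)=\tau e_\psi+o(t)$. This gives the
first formula. Since $Q\in\cA_{p-1}$, compatibility gives
\[
\dot d(Q)=d(DQ)=\tau\,e_\psi(DQ)+o(t).
\]
Integrating and using $[\psi](Q)=0$ we obtain the second formula. Finally, $e_\psi$
vanishes on $\cA_{p-1}$ by (\ref{compat}), and $DQ\in\cA_2$.
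\end{proof}

\begin{Pro}\label{prorig}
Let $X$, $c$, $Q$ and $\psi$ be as in Lemma \ref{lemtime}. Assume that either
$e_\psi(DQ)<0$, or $e_\psi(DQ)=0$ and $e_\psi(b^\dagger a)\ne0$ for some $a,b$ as in
Lemma \ref{lemcs}. Then $X$ loses positivity, with $\psi_t=e^{itH}\psi$.
\end{Pro}
\begin{proof}
In the first case we combine (\ref{expand}) with (\ref{est1}). In the second case
$x(t)(Q)=o(t^2)$. Moreover $x(t)(b^\dagger a)=t\,e_\psi(b^\dagger a)+o(t)$, since
$a\psi=0$. Hence (\ref{est3}) gives
\[
t^2|e_\psi(b^\dagger a)|^2\le C\nu(x(t))+o(t^2). \qedhere
\]
\end{proof}

\begin{The}\label{th1}
Let $N\ge p+1$, and let $r\ge N+p+2$ for fermions and $r\ge3$ for bosons. Let $H$
be an interacting Hamiltonian.
\begin{enumerate}
\item[(a)] If $p\ge3$, every compatible truncation for $H$ loses positivity.
\item[(b)] If $p=2$, then for every consistent reconstruction there is $g\in U(r)$
such that $X_{H_g}$ loses positivity. If the reconstruction is covariant, then
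$X_H$ itself loses positivity.
\end{enumerate}
\end{The}
\begin{proof}
We take
\[
c=c_{v_0},\qquad Q=c^\dagger c,\qquad \Xi=\Phi(v_0,v_1),\qquad
\psi_\pm=\frac{\Phi\pm\chi}{\sqrt2}.
\]
Then $c\psi_\pm=0$, and $[\psi_+]=[\psi_-]$ by (\ref{chi}). Let $M=b^\dagger a\in\cA_p$,
where
\[
a=c_{o_3}\cdots c_{o_{p+1}}\,c_{v_0},\qquad b=c_{v_2}\cdots c_{v_{p+1}} .
\]
For both statistics we have
\[
M\psi_\pm=0,\qquad M^\dagger\Phi=0,\qquad M^\dagger\chi=\mu\,\Xi
\]
with a real $\mu\ne0$. Consequently
\[
\la\psi_\pm,(DM)\psi_\pm\ra=-i\la M^\dagger\psi_\pm,H\psi_\pm\ra
=\mp\frac{i\mu}{2}\la\Xi,H\Phi\ra-\frac{i\mu}{2}\la\Xi,H\chi\ra .
\]
The truncation takes the same value at $[\psi_+]$ and $[\psi_-]$, and so
\begin{equation}\label{jump}
e_{\psi_+}(M)-e_{\psi_-}(M)=i\mu\,\la\Xi,H\Phi\ra .
\end{equation}

(a) By Lemma \ref{lemgr}(a) we can choose the orbitals so that
$\la\Xi,H\Phi\ra\ne0$. A change of orbitals does not affect $\nu$. By (\ref{jump}),
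$e_\psi(M)\ne0$ for at least one of the vectors $\psi=\psi_\pm$. Since
$e_\psi(DQ)=0$, Proposition \ref{prorig} applies.

(b) We keep the orbitals fixed. Let $\Delta_\pm(g)$ be the functions of Lemma
\ref{lemgr}(b) for $\psi_\pm$ and $Q$. If one of them is negative at some $g$, the
first case of Proposition \ref{prorig} applies to $H_g$. Otherwise both are
non-negative and continuous with zero mean, and thus vanish identically. We then
choose $g$ with $\la\Xi,H_g\Phi\ra\ne0$. By (\ref{jump}) for $H_g$, the second
case of Proposition \ref{prorig} applies.

For a covariant reconstruction, $g^{-1}$ maps the solutions for $H_g$ to the
solutions for $H$ and preserves $\nu$. The tolerance $t^3$ in Definition
\ref{deflose} may be replaced by any constant multiple of it in our proofs, so the
choice of the norm is immaterial. This gives the last assertion.
\end{proof}

\begin{Ex}
The Hubbard chain with four sites and four electrons used in \cite{Akb} has $N=4$
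and $r=8$. By Theorem \ref{th1}(b), for every non-zero on-site interaction, every
continuous, covariant and consistent reconstruction of $\Gamma^{(3)}$ loses
positivity.
\end{Ex}

\begin{Ex}
Equation (\ref{toy}) is compatible, as one sees by taking the partial trace. It
preserves the spectrum of $\Gamma$. Thus part (a) of Theorem \ref{th1} does not
extend to $p=2$ without a further hypothesis. By part (b), in the range of the
theorem the equations (\ref{toy}) do not come from any consistent reconstruction.
\end{Ex}

\subsection{H\"older truncations and ground states as initial data}\label{sec32}

The proof of Theorem \ref{th1} uses two vectors with the same reduced state. One
might hope that the difficulty disappears for the initial data of a quench, that
is, for non-degenerate ground states. Indeed, by Rosina's theorem (see \cite{Maz})
such a ground state of a two-body Hamiltonian is determined by its two-particle
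matrix. We now show that the difficulty persists, even near an uncorrelated state.
The argument works for all $p<m$.

\begin{The}\label{th2}
Let $2\le p<m$ and let $H$ be an interacting Hamiltonian. Let $X$ be a compatible
truncation which is locally H\"older continuous with exponent $\theta>1/2$. If
$p=2$, assume that $X$ is exact at all uncorrelated vectors. Then $X$ loses
positivity. The vectors $\psi_t$ can be chosen to converge to an uncorrelated
vector, and to be non-degenerate ground states of uniformly bounded Hermitian
operators in $\cA_p$ with spectral gap at least $1/2$.

For a consistent reconstruction of order $2$ with the same regularity, the
conclusion holds for some $X_{H_g}$ without the assumption of exactness. It holds
for $X_H$ if the reconstruction is covariant.
\end{The}
\begin{proof}
This time we take $c=c_{v_1}$, $Q=c^\dagger c$ and $\Xi=\Phi(v_1,v_2)$. We first
arrange that
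\begin{equation}\label{arrange}
\la\Xi,H\Phi\ra\ne0,\qquad e_\Phi(DQ)\le0 .
\end{equation}
In the first part of the theorem, the first condition is achieved by a choice of
orbitals, and $e_\Phi(DQ)=0$ by Lemma \ref{lemtime} or by exactness. In the second
part, the function $\Delta$ of Lemma \ref{lemgr}(b) either vanishes identically or
is negative on a non-empty open set. In both cases Lemma \ref{lemgr}(a) provides
$g$ such that (\ref{arrange}) holds for $H_g$, and we replace $H$ by $H_g$. The
covariant case is then deduced as in Theorem \ref{th1}.

Next we construct the initial states. Put
\[
a=(c_{v_3}\cdots c_{v_{p+1}}+c_{o_3}\cdots c_{o_{p+1}})\,c_{v_1},\qquad
O=a^\dagger a\in\cA_p .
\]
Then $O\ge0$ and $O\Phi=0$. Expanding $O$ into four terms, we see that the part of
$O\chi$ of level at most $2$ is a non-zero multiple of $\Xi$; the other terms have
level $p+1$ or $2p$. The vector
\[
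\eta_0=i\,(H-\la\Phi,H\Phi\ra)\,\Phi
\]
contains only the levels $1$ and $2$. Hence $\la\chi,O\eta_0\ra\ne0$ by
(\ref{arrange}). If $P$ denotes the projector onto the levels greater than $p$, it
follows that $w=PO\eta_0\ne0$.

For $s\ge0$ the operator $R_s=R+sO$ annihilates $\Phi$ and is at least $1$ on
$\Phi^\perp$. We define
\[
\eta_s=\eta_0+\zeta_s,\qquad \zeta_s=-s\,(PR_sP)^{-1}w ,
\]
where the inverse is taken on the range of $P$. Since $PR\eta_0=0$, we have
$PR_s\eta_s=0$. Moreover
\[
\la\eta_s,O\eta_s\ra-\la\eta_0,O\eta_0\ra=-2s\la w,R^{-1}w\ra+O(s^2).
\]
We fix a small $\sigma>0$ for which this difference, at $s=\sigma$, is a negative
number $-\beta$.

Let $s\in\{0,\sigma\}$. The vector $R_s\eta_s$ contains only the levels
$1,\dots,p$. It can therefore be written as $-E\Phi$, where $E\in\cA_p$ is a linear
combination of monomials which move between $1$ and $p$ particles out of the
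orbitals $o_j$. As $E^\dagger\Phi=0$, the Hermitian operator $G_s=E+E^\dagger$
satisfies $G_s\Phi=-R_s\eta_s$. For small $t$ the operator $R_s+tG_s\in\cA_p$ has a
non-degenerate ground state and a gap of at least $1/2$. By first order
perturbation theory its normalised ground state is
\[
\varphi^s_t=\Phi+t\eta_s+O(t^2).
\]
Up to a phase, $e^{itH}\Phi$ has the same expansion as $\varphi^0_t$. The vector
$\zeta_s$ is orthogonal to $\cA_p\Phi$, and $O\Phi=Q\Phi=0$. Therefore
\begin{eqnarray}
&&[\varphi^s_t]=[e^{itH}\Phi]+O(t^2),\qquad
[\varphi^0_t](Q)=[e^{itH}\Phi](Q)+O(t^3),\label{init1}\\
&&[\varphi^\sigma_t](O)-[\varphi^0_t](O)=-\beta t^2+O(t^3).\label{init2}
\end{eqnarray}

Now let $x^0$ and $x^\sigma$ be any solutions on $[0,t]$ starting within $t^3$ of
$[\varphi^0_t]$ and $[\varphi^\sigma_t]$ respectively. Both stay within $O(t)$ of
$[\Phi]$. By (\ref{init1}) we can apply Lemma \ref{lemtime} to $x^0$, and
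(\ref{arrange}) gives
\begin{equation}\label{empty}
x^0(t)(Q)_+=o(t^2).
\end{equation}
The difference $d=x^\sigma-x^0$ satisfies $|d(0)|\le C_1t^2$ for some $C_1>0$, and
$|\dot d|\le C_2|d|^\theta$. As long as $|d|\le2C_1t^2$ we have
\[
|d(\tau)-d(0)|\le C_2(2C_1)^\theta\,t^{1+2\theta}=o(t^2).
\]
For small $t$ this bound is thus valid on the whole interval. In particular
$d(t)(O)=-\beta t^2+o(t^2)$ by (\ref{init2}). Using (\ref{est2}) twice and then
(\ref{empty}), we obtain
\[
-C\nu(x^\sigma(t))\le x^\sigma(t)(O)=x^0(t)(O)-\beta t^2+o(t^2)
\le C\nu(x^0(t))-\beta t^2+o(t^2).
\]
Hence $\nu(x^0(t))+\nu(x^\sigma(t))\ge2\kappa t^2$ for small $t$, where
$\kappa=\beta/(4C)$. This holds for every pair of solutions. If all solutions $x^0$
satisfy $\nu(x^0(t))\ge\kappa t^2$, we take $\psi_t=\varphi^0_t$. Otherwise all
solutions $x^\sigma$ satisfy this inequality, and we take
$\psi_t=\varphi^\sigma_t$.
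\end{proof}

\begin{Cor}
Let $H$ be interacting and let $p\ge2$ be arbitrary. Consider locally Lipschitz
compatible truncations on an open set $\Omega$, assumed to be exact at uncorrelated
vectors if $p=2$. There is one whose solutions with physical initial values all
remain positive semidefinite if and only if $p\ge m$.
\end{Cor}
\begin{proof}
For $p<m$ this follows from Theorem \ref{th2}. For $p\ge m$ we have
$\cA_p=\End\cH$, and the exact equation $\dot x(A)=x(DA)$ is such a truncation.
\end{proof}

\section{Applications to other truncation schemes}\label{sec4}

There are two ways to use an approximation of $\Gamma^{(3)}$ which is not
contraction consistent \cite{Akb}. One may solve (\ref{second}) alone, or one may
solve (\ref{first}) and (\ref{second}) for independent unknowns $\gamma$ and
$\Gamma$. In this section we treat both, and then we turn to spin systems.

For the equation (\ref{second}) alone, the energy is
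\[
E=\tfrac12\tr(K\Gamma),\qquad K=\frac{h_1+h_2}{N-1}+V_{12}.
\]

\begin{The}\label{th3}
Let $N$ and $r$ be as in Theorem \ref{th1} with $p=2$. Let $F$ be any continuous
map from $\Omega$ to Hermitian matrices on the space of three fermions,
respectively bosons. Assume that the equation (\ref{second}) with
$\Gamma^{(3)}=F(\Gamma)$ gives $\dot E=0$ on $\Omega$ for all $h$ and $V$. Then for
every interacting $H$ it loses positivity for some Hamiltonian $H_g$.
\end{The}
\begin{proof}
Put $B=[h_1+h_2,V_{12}]$ and $Z=\tr_3F-(N-2)\Gamma$. We have
\[
2i\dot E=\tr\big([K,h_1+h_2+V_{12}]\,\Gamma\big)
+\tr\big([K_{12},V_{13}+V_{23}]\,F\big).
\]
The first term equals $-\frac{N-2}{N-1}\tr(B\Gamma)$. The matrix $F$ commutes with
permutations of the three particles. Hence in the second term the part quadratic
in $V$ vanishes, and the remainder equals $\frac1{N-1}\tr(B\tr_3F)$. Thus
\[
2i(N-1)\dot E=\tr(BZ).
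\]
If this vanishes for all $V$ and $h$, then $Z$ commutes with all $h_1+h_2$. By
Schur's lemma it is a multiple of the two-particle (anti)symmetriser $P_2$.

The three-particle (anti)symmetriser $P_3$ commutes with $V_{12}+V_{13}+V_{23}$, and
$\tr_3P_3$ is a non-zero multiple of $P_2$. Therefore
\[
\tr_3[V_{13}+V_{23},P_3]=-[V_{12},\tr_3P_3]=0 .
\]
By subtracting from $F$ a multiple of $P_3$, with a coefficient continuous in
$\Gamma$, we can make $Z=0$ without changing the equation. The result is a
consistent reconstruction, and Theorem \ref{th1}(b) applies.
\end{proof}

For the coupled equations we regard the generators of $\cA_k$ as operators on the
whole Fock space. A reduced state is then a list of matrices
$\gamma=\Gamma^{(1)},\dots,\Gamma^{(p)}=\Gamma$ without trace relations. The
physical initial data are still those of $N$-particle states. Condition
(\ref{compat}) now says only that the first $p-1$ equations are kept unchanged. It
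holds whatever approximation is made in the last equation. Let $\gamma_\Gamma$ be
the trace of $\Gamma$ over its first $p-1$ indices, so that
$\gamma_\Gamma=L\gamma$ for physical states. For a fixed $\Lambda\ge L$ let
$\nu_\Lambda$ be the least $\nu\ge0$ such that
\[
\Gamma+\nu I\ge0,\qquad \Lambda\gamma-\gamma_\Gamma+\nu I\ge0 .
\]

\begin{The}\label{th4}
For every $\Lambda\ge L$, Theorem \ref{th1}(a) and the first part of Theorem
\ref{th2} hold for the coupled equations, with $\nu_\Lambda$ in place of $\nu$.
\end{The}
\begin{proof}
In the proofs of these statements the trace relations enter only through
(\ref{trace}). By the definition of $\nu_\Lambda$ we have
$\tr(\Pi\Gamma)\le\Lambda\,x(Q)+\nu_\Lambda$. This inequality can replace
(\ref{trace}) in the proof of Lemma \ref{lemcs}. The rest is unchanged.
\end{proof}

\begin{Ex}
Let $p=2$, and consider fermions with $N\ge3$ and $r\ge N+3$. The standard necessary
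conditions for representability \cite{Col,GP} include the $D$-condition
$\Gamma\ge0$ and the $G$-condition $x(B^\dagger B)\ge0$ for one-body $B$. Summing the
latter over $B=c_i^\dagger c$, $i=1,\dots,r$, for an arbitrary orbital $c$ gives
$\gamma_\Gamma\le r\gamma$. The two conditions together thus imply $\nu_r=0$.
By Theorem \ref{th4}, no locally Lipschitz approximation of the collision term which
is exact at Slater determinants preserves both, for any interacting Hamiltonian.
This covers the approximation of \cite{WC}, in which the three-particle cumulant is
set to zero, and all its polynomial corrections vanishing at Slater determinants.
\end{Ex}

Finally let $\cH=(\bbbc^q)^{\otimes n}$ with $q\ge2$, and let $\cA_k$ be spanned by
the operators acting on at most $k$ sites. We take for $\Gamma(x)$ the direct sum of
the marginals on all sets of $p$ sites. Uncorrelated vectors are product vectors,
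and the group $U(r)$ is replaced by $U(q)^n$.

\begin{The}\label{th5}
With these definitions Theorem \ref{th2} holds for $2\le p<n$.
\end{The}
\begin{proof}
We have $\End\cH=\bigoplus_S\cE_S$, where $S$ runs over the sets of sites and $\cE_S$
is spanned by the tensor products of traceless operators on the sites of $S$. These
modules are irreducible and pairwise non-isomorphic. We number the sites so that $H$
has a non-zero component in $\cE_{\{1,2\}}$. Let $R$ count the sites which are not
in the state $|0\ra$, and put
\[
\Phi=|0\dots0\ra,\qquad \Xi=|110\dots0\ra,\qquad
\chi=|\underbrace{1\dots1}_{p+1}0\dots0\ra .
\]
The span of the $H_g$ contains $\cE_{\{1,2\}}$, on which $\la\Xi,A\Phi\ra$ is not
identically zero. The averaged map $T$ preserves each $\cE_S$. Hence Lemma
\ref{lemgr} remains valid.

We take $Q=|1\ra\la1|$ at the first site, and $O=Q\otimes|u\ra\la u|$, where
$u=|0\dots0\ra+|1\dots1\ra$ on the sites $3,\dots,p+1$. Then $O\in\cA_p$, $O\ge0$,
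$O\Phi=Q\Phi=0$ and $O\chi=\Xi+\chi$. The estimate (\ref{est2}) for $x(O)$ follows as
in Lemma \ref{lemcs} from the marginal on the sites $1,3,\dots,p+1$, with
$\Pi=Q\otimes I$ and $L=1$. Lemma \ref{lemtime} uses only that $Q\in\cA_1$ and
$Q\Phi=0$. Every vector with levels $1,\dots,p$ is of the form $E\Phi$ with
$E\in\cA_p$ and $E^\dagger\Phi=0$. The proof of Theorem \ref{th2} now applies
without change.
\end{proof}

\section{Concluding remarks}

We have shown that the loss of positivity in truncated BBGKY hierarchies cannot be
removed by improving a continuous compatible closure or by raising its order, as
long as the hierarchy does not close exactly. In the borderline cases of
$r=N+p+1$ fermionic orbitals or two bosonic orbitals, and for spin systems, our
proof requires H\"older continuity with exponent above $1/2$. Since physical states
are positive, these truncations do not preserve $N$-representability either.

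Theorem \ref{th1}(a) extends to equations with memory. Lemma \ref{lemtime} uses only
the lower equations and the fact that $\dot x=X([\psi])+o(1)$. It is therefore
unaffected if one adds to $X$ the integral over $[0,\tau]$ of a bounded kernel which
vanishes on $\cA_{p-1}$.

Our theorems assert the existence of physical initial states which lead to a
negative eigenvalue. These states depend on $t$ and need not lie in a prescribed
symmetry sector. We do not claim that a given simulation, for example one starting
exactly at a Slater determinant, must fail. The results also do not cover
discontinuous vector fields, purification between time steps, or closures which use
information on the initial state beyond its $p$-particle matrix. A compatible method
of order $p\ge3$ which guarantees positivity for all physical initial data has to
leave the class of continuous equations for the $p$-particle matrix in some such
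way.

\end{document}
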